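\documentclass[12pt]{amsart}
\title{Clifford's theorem in the mean square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}. Primary: 14H40, 14H42, 14H51}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Acal}{{\mathcal A}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Nm}{Nm}
\newtheorem{Lemma}[subsubsection]{Lemma}
\newtheorem{Theorem}[subsubsection]{Theorem}
\newtheorem{Corollary}[subsubsection]{Corollary}
\newtheorem{Proposition}[subsubsection]{Proposition}
\begin{document}
\begin{abstract}
A line bundle of degree $n(g-1)$ on a curve of genus $g\geq 2$ has
$n^{2g}$ roots $L$ of order $n\geq 2$. We prove that the sum of
$h^0(L)^2$ over these roots is at most $\frac{g+1}{2}n^{2g-2}$, with
equality exactly for the theta characteristics of a hyperelliptic
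curve. If the curve has a suitable pencil of degree $d$, the factor
$\frac{g+1}{2}$ can be replaced by $d$, whatever the genus. It follows
that a non-hyperelliptic curve has fewer vanishing thetanulls than a
hyperelliptic curve of the same genus if $g\leq 8$, or if it covers the
line with degree $3$, $5$ or $7$. For arbitrary curves this last
comparison remains open, but we raise the known lower bound for the
number of ineffective theta characteristics from $3^g$ to
$\sqrt{2/3}\cdot 12^{g/2}$. The main bound is obtained by interpolating
Wronskians to fractional multiples of a point and then computing one
intersection number on the self-product of the curve.
\end{abstract}
\maketitle

\section{Introduction}

Our starting point is the sharp bound for the number of torsion points
on a theta divisor proved in \cite{PSM} and \cite{Pareschi}. We recall it
in the form it takes for curves. Let $X$ be a compact Riemann surface of
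genus $g\geq 2$ with canonical bundle $K$. Fix an integer $n\geq 2$ and a
line bundle $M$ of degree $n(g-1)$. By a {\em root} we mean an
isomorphism class of line bundles $L$ such that $L^{\otimes n}\cong M$.
There are $n^{2g}$ roots, and the effective ones correspond to the
$n$-torsion points on a translate of the theta divisor. If $n=2$ and
$M=K$, the roots are the theta characteristics, and those which are even
and effective are called {\em vanishing thetanulls}. We write $\nu(X)$
for the number of ineffective theta characteristics. So far:
\begin{itemize}
\item in \cite{MP} the problem of estimating the number of effective
square roots was taken up, and at least $2^g$ square roots were shown to
be ineffective,
\item in \cite{APS} this was improved and extended to all $n$, and
\item in \cite{PSM} (for $n=2$) and \cite{Pareschi} (for all $n$) it was
proved that at least $(n^2-1)^g$ roots are ineffective.
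\end{itemize}
The last bound holds on every principally polarized abelian variety. It
is attained only by products of elliptic curves, hence never by the
Jacobian of $X$, and the proportion of ineffective roots it guarantees
decays exponentially with $g$. The known curves are very far from it.
For a hyperelliptic curve
$$\nu(X)=\binom{2g+1}{g}\sim\frac{2\cdot 4^g}{\sqrt{\pi g}},$$
and for the non-hyperelliptic examples of \cite{Beauville} the known
vanishing thetanulls are at most about a quarter of the even theta
characteristics.

One is thus led to ask:
\begin{quote}
How effective can the roots of a line bundle on a curve be, taken all
together? Do the theta characteristics of a hyperelliptic curve give the
extreme case?
\end{quote}
We give a complete answer when each root is counted with weight
$h^0(L)^2$, the square of the multiplicity of the theta divisor at $L$.
Namely, we prove (see Theorem~\ref{Theorem:MeanSquare} below) that
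$$\sum_{L^{\otimes n}\cong M}h^0(L)^2\leq\frac{g+1}{2}\,n^{2g-2},$$
and that equality holds if and only if $n=2$, $M\cong K$ and $X$ is
hyperelliptic. For $n=2$ this says that the mean of $h^0(L)^2$ is at most
$(g+1)/8$, whereas Clifford's theorem bounds each $h^0(L)$ by $(g+1)/2$.
We prove further (see Theorem~\ref{Theorem:Pencil}) that if $X$ covers
the line with degree $d$, then under a mild condition on the covering
the factor $(g+1)/2$ can be replaced by a number less than $d$. The
proportion of effective roots is then less than $d/n^2$, independently of
the genus.

When each effective root is counted with weight $1$ our answer is only
partial. We do not prove the inequality $\nu(X)\geq\binom{2g+1}{g}$ for
all curves. We prove (see Theorems~\ref{Theorem:Count} and
\ref{Theorem:Exponential}) that it holds strictly for non-hyperelliptic
curves of genus at most $8$, and for non-hyperelliptic curves of any
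genus covering the line with degree $3$, $5$ or $7$. We also prove that
on a trigonal curve more than seven eighths of the even theta
characteristics are ineffective, and that on every curve
$$\nu(X)>\sqrt{2/3}\cdot 12^{g/2}.$$

The method is to pull the theta divisor back to the surface formed by the
$n$th roots of all the bundles $M(p-q)$ with $p,q\in X$. Each root $L$ of
$M$ gives a copy of the diagonal on this surface, and the difficulty is to
see that the pull-back contains that copy with multiplicity $h^0(L)^2$
rather than merely $h^0(L)$. What remains after these copies are removed
is an effective divisor of known class, which we intersect with suitable
curves. The idea of counting torsion points on a divisor by intersecting
it with the inverse image of a curve under multiplication is due to
Raynaud \cite{Raynaud}. The test curves attached to pencils were used by
Kouvidakis \cite{Kouvidakis} to study the nef cone of the symmetric
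square, and by Lazarsfeld \cite{Lazarsfeld} to bound Seshadri constants.
We assemble the tools in \S\ref{section:Tools} and prove the theorems in
\S\ref{section:Roots}.

\section{A toolkit for the self-product of a curve}\label{section:Tools}
We first estimate the order of vanishing of a theta function along a
fractional multiple of the curve. Then we work out two families of
examples of classes on $X\times X$, which later serve as test classes.

\subsection{Theta functions in fractional directions}

\subsubsection{The setting}\label{subsubsection:Setting}
Fix a compact Riemann surface $X$ of genus $g\geq 2$ with canonical
bundle $K$. Write its Jacobian as
$$J=\Pic^0(X)=W/\Lambda,\;\;\;W=H^0(X,K)^*,\;\;\;\Lambda=H_1(X,\ZZ).$$
Let $\Theta\subset\Pic^{g-1}(X)$ be the divisor of effective classes, and
let $\theta$ be the corresponding numerical class on any component of
$\Pic(X)$. For $L\in\Pic^{g-1}(X)$, let $\vartheta_L$ be an entire
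function on $W$ whose divisor is the pull-back of $\Theta$ under
$w\mapsto L+w$. For $p$ close to $q$ in $X$, let $\int_q^p\in W$ denote
integration along a short path. The image of $\int_q^p$ in $J$ is
$\OO_X(p-q)$.

We use the determinantal description of $\Theta$, see
\cite[Chap.\ IV]{ACGH}: if the cohomology of a family of line bundles of
degree $g-1$ is computed by a map between two vector bundles of the same
rank on the base, then the pull-back of $\Theta$ to the base is the zero
scheme of the determinant of that map.

\begin{Lemma}\label{Lemma:NoCoset}
For $m\geq 2$ the divisor $\Theta$ contains no orbit of $J[m]$.
(This is classical, and is also a very weak form of the theorem of
\cite{Pareschi}.)
\end{Lemma}
\proof Fix $L\in\Pic^{g-1}(X)$ and put $\Acal:=\OO_J(\Theta-L)$. Let $[m]$
denote multiplication by $m$ on $J$. We have
$$H^0(J,[m]^*\Acal)=\bigoplus_{\alpha\in\Pic^0(J)[m]}
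H^0(J,\Acal\otimes\alpha).$$
Hence the linear system $|[m]^*\Acal|$ is spanned by the pull-backs of the
divisors $\Theta-L-\eta$ with $\eta\in J[m]$. This system is basepoint
free by the theorem of Lefschetz, since $[m]^*\Acal$ is algebraically
equivalent to $\Acal^{\otimes m^2}$. So one of the divisors
$\Theta-L-\eta$ misses the origin.
\qed

\begin{Proposition}\label{Proposition:Order}
Fix $L\in\Pic^{g-1}(X)$, a point $q\in X$ and a complex number $x$. Put
$r:=h^0(L)$. The function
$$p\mapsto\vartheta_L\left(x\int_q^p\right)$$
vanishes at $p=q$ to order at least $r^2$. If $r>0$ and $q$ is a base
point of $|L|$, it vanishes to order at least $r^2+r$.
(The function may vanish identically. The proposition can also be read
off from the expansion of the tau function in Schur functions, cf.\
\cite[\S8]{SegalWilson}. We give a direct proof.)
\end{Proposition}
\proof Let $t$ be a local coordinate centered at $q$, and expand
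$$\vartheta_L\left(x\int_q^p\right)=\sum_{k\geq 0}c_k(x)\,t(p)^k.$$
Since $\int_q^p$ vanishes at $p=q$, each $c_k$ is a polynomial in $x$.
Therefore it suffices to prove the proposition for infinitely many values
of $x$. We take $x=-m$, where $m\geq g$ is an integer.

Put $N:=L(mq)$. Then $\deg N\geq 2g-1$, so $h^1(N)=0$ and $h^0(N)=m$. For
$p\in X$ the cohomology of $N(-mp)$ is computed by the map
$$H^0(X,N)\rightarrow H^0(X,N/N(-mp)).$$
As $p$ varies these maps form a map between vector bundles of rank $m$ on
$X$, whose determinant is the Wronskian of a basis of $H^0(X,N)$. Since
$N(-mp)=L(-m(p-q))$, the function $\vartheta_L(-m\int_q^p)$ is, near
$p=q$, the product of this Wronskian and a unit. (This is the confluent
case of the determinant identity \cite[Prop.\ 2.16]{Fay}.)

Let $a_0<\dots<a_{m-1}$ be the orders of vanishing at $q$ of the nonzero
sections of $N$. The Wronskian vanishes at $q$ to order
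$$\sum_{j=0}^{m-1}(a_j-j),$$
and the terms of this sum are nonnegative and nondecreasing. We may assume
that $r>0$. The subspace $H^0(X,L)\subset H^0(X,N)$ has dimension $r$ and
consists of sections vanishing at $q$ to order at least $m$. Hence
$a_{m-r}\geq m$, and each of the last $r$ terms of the sum is at least
$r$. If $q$ is a base point of $|L|$, then $a_{m-r}\geq m+1$, and each of
these terms is at least $r+1$.
\qed

\subsection{Example: Nef classes on $X\times X$}

\subsubsection{Basic numerical notation}\label{subsubsection:Numerics}
Let $\Delta\subset X\times X$ be the diagonal, and let $F$ be the sum of
the numerical classes of the fibers of the two projections. We have
$$F^2=2,\;\;\;F\cdot\Delta=2,\;\;\;\Delta^2=2-2g.$$
For a real number $\lambda$ put
$$N_\lambda:=\lambda F-\Delta.$$
Consider the sum and difference maps
$$\sigma(p,q):=\OO_X(p+q),\;\;\;\delta(p,q):=\OO_X(p-q).$$
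It is well known (see \cite[Chap.\ VIII]{ACGH} and \cite{Lazarsfeld}) that
$$\sigma^*\theta\equiv N_{g+1},\;\;\;\;\delta^*\theta\equiv(g-1)F+\Delta.$$
In particular
\begin{equation}\label{equation:Numbers}
\delta^*\theta\cdot N_\lambda=2g\lambda,\;\;\;\;
\Delta\cdot N_\lambda=2(g+\lambda-1).
\end{equation}

\begin{Lemma}\label{Lemma:Sum}
The class $N_{g+1}$ is nef. If $\Gamma\subset X\times X$ is an irreducible
curve such that $\Gamma\cdot N_{g+1}=0$, then $X$ is hyperelliptic and
$\Gamma$ is the graph of the hyperelliptic involution.
\end{Lemma}
\proof The class $N_{g+1}$ is the pull-back of an ample class under
$\sigma$. If it has degree zero on $\Gamma$, then $\sigma$ is constant on
$\Gamma$, and the divisors $p+q$ with $(p,q)\in\Gamma$ move in a pencil of
degree two.
\qed

\subsubsection{The divisor attached to a covering of the line}
\label{subsubsection:GammaF}
Given a map $f:X\rightarrow\PP^1$ of degree $d\geq 2$, the pull-back of the
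diagonal of $\PP^1\times\PP^1$ under $f\times f$ is a reduced divisor of
class $dF$. We write it as $\Delta+\Gamma_f$. Then $\Gamma_f$ is reduced,
it does not contain $\Delta$, and
$$\Gamma_f\equiv N_d.$$
The irreducible components of $\Gamma_f$ correspond to the orbits of the
monodromy group of $f$ on ordered pairs of distinct sheets.

\begin{Lemma}\label{Lemma:Quadrics}
If $g\geq 4$ and $X$ is not hyperelliptic, then $N_{g-1}$ is nef.
(This also follows from the lower bound for Seshadri constants of
Jacobians given in \cite{Debarre}.)
\end{Lemma}
\proof By (\ref{equation:Numbers}) we have $\Delta\cdot N_{g-1}>0$. Let
$\Gamma\neq\Delta$ be an irreducible curve in $X\times X$. Embed $X$
canonically. The polar form $Q(p,q)$ of a quadric $Q$ containing $X$ is a
symmetric section of $K\boxtimes K$ vanishing on $\Delta$, and so it
vanishes there to order at least two. It is therefore a section of
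$(K\boxtimes K)(-2\Delta)$, a bundle of class $2N_{g-1}$. If one of these
sections does not vanish identically on $\Gamma$, then
$\Gamma\cdot N_{g-1}\geq 0$.

Otherwise, for all $(p,q)\in\Gamma\setminus\Delta$, the line joining $p$
and $q$ lies on every quadric containing $X$. By the Enriques--Babbage
theorem \cite[Chap.\ III, \S3]{ACGH} the intersection of these quadrics
is $X$ itself, or a Veronese surface, or, if $X$ is trigonal, a rational
normal scroll. Only the scroll contains lines. With at most one exception
each line on it is spanned by a divisor of a pencil of degree $3$ on $X$,
and there are at most two such pencils. Hence $\Gamma$ is a component of
$\Gamma_f$ for a map $f$ of degree $3$. Now $\Gamma_f$ is either
irreducible or the sum of two curves interchanged by the exchange of
factors. So $\Gamma\cdot N_{g-1}$ is a positive multiple of
$$N_3\cdot N_{g-1}=2g-8\geq 0.$$
\qed

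\subsection{Example: Torsion bundles invariant under a pencil}

\subsubsection{Definition}
Fix $n\geq 2$. Given an irreducible curve $\Gamma\subset X\times X$, let
$\hat{\Gamma}$ be its normalization and let
$\pi_1,\pi_2:\hat{\Gamma}\rightarrow X$ be the two projections. Put
$$\Inv(\Gamma):=\{\eta\in J[n]\mid\pi_1^*\eta\cong\pi_2^*\eta\}.$$
We freely identify the $n$-torsion line bundles on a compact Riemann
surface with the characters of its first homology group taking values in
the group $\mu_n$ of $n$th roots of unity. This identification is
compatible with pull-back. We call a map $f:X\rightarrow\PP^1$
{\em simply branched} if each of its fibers contains at most one
ramification point, and that point has index two.

\begin{Proposition}\label{Proposition:Invariants}
Let $f:X\rightarrow\PP^1$ be a map of degree $d\geq 2$, and let $\Gamma$ be
an irreducible component of $\Gamma_f$.
\begin{enumerate}
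\item If $d$ is prime, or if the monodromy group of $f$ is doubly
transitive, then $\Inv(\Gamma)$ is annihilated by $d$.
\item If $f$ is simply branched and $d\geq 3$, then $\Inv(\Gamma)=0$.
\end{enumerate}
\end{Proposition}
\proof Fix $\eta\in\Inv(\Gamma)$.

1. We claim that $\eta\in\Inv(\Gamma')$ for every component $\Gamma'$ of
$\Gamma_f$. If the monodromy group is doubly transitive, then
$\Gamma_f=\Gamma$ and there is nothing to prove. If not, then $d$ is
prime, and by Burnside's theorem the monodromy group is a group of affine
transformations of $\ZZ/d\ZZ$ containing the translations. Let
$u:Y\rightarrow X$ be the map from the Galois closure of $f$, and let
$\tau$ be an automorphism of $Y$ generating the translations. The
components of $\Gamma_f$ are the images of the maps
$$(u,u\circ\tau^j):Y\rightarrow X\times X\;\;\;\;(0<j<d).$$
These maps are birational onto their images, because an affine
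transformation with two fixed points is the identity. So $\eta$ is
invariant for the component indexed by $j$ if and only if $u^*\eta$ is
fixed by $\tau^j$. Since $d$ is prime, this condition does not depend on
$j$. The claim follows.

Now write $\eta=\OO_X(D)$ with $D$ supported away from the ramified
fibers. Summing over the components of $\Gamma_f$ we find that
$$\sum\pi_{1*}\pi_1^*D=(d-1)D,\;\;\;\;\sum\pi_{1*}\pi_2^*D=f^*f_*D-D.$$
By the claim these two divisors are linearly equivalent. Since $f_*D$ has
degree zero on $\PP^1$, we get $dD\sim f^*f_*D\sim 0$.

2. The monodromy group is transitive and generated by transpositions,
so it is the full symmetric group and $\Gamma=\Gamma_f$. Let $\Pi$ be the
fundamental group of the complement of the branch locus in $\PP^1$. View
$\eta$ as a local system with group $\mu_n$, and choose trivializations
$e_1,\dots,e_d$ of it at the $d$ points over the base point. Path lifting
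gives a representation $\rho$ of $\Pi$ by monomial matrices with nonzero
entries in $\mu_n$. We need two properties of $\rho$.
\begin{itemize}
\item If $\rho(\gamma)$ is diagonal, then it is scalar. Indeed, for
$i\neq j$ the lifts of $\gamma$ on sheets $i$ and $j$ are the two
projections of a loop on $\hat{\Gamma}$, and $\eta\in\Inv(\Gamma)$.
\item If $\gamma$ is a simple loop around a branch point, then
$\rho(\gamma)$ has the form
$$e_i\mapsto\zeta e_j,\;\;\;e_j\mapsto\zeta^{-1}e_i,\;\;\;
e_k\mapsto e_k\;\;(k\neq i,j).$$
This holds because $\eta$ is a local system on all of $X$.
\end{itemize}
Generate $\Pi$ by simple loops. Choose $d-1$ of them whose transpositions
form a spanning tree on the sheets, and rescale the $e_i$ so that these
loops act by permutation matrices. Then the image of $\rho$ contains all
permutation matrices. Multiplying the matrix of any generator by the
permutation matrix of its transposition we obtain a diagonal matrix with
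entries $\zeta,\zeta^{-1},1,\dots,1$. This matrix is scalar and $d\geq 3$,
so $\zeta=1$. Thus the image of $\rho$ consists of permutation matrices.
Hence $\eta$ has trivial monodromy along every loop in $X$, i.~e., $\eta$
is trivial.
\qed

\section{The roots of a line bundle}\label{section:Roots}

\subsection{The mean square of $h^0$}

\subsubsection{The setting}
We keep the notation of \S\ref{section:Tools}. Fix an integer $n\geq 2$ and
a line bundle $M$ of degree $n(g-1)$ on $X$. Put
$$\Sigma:=\sum_{L^{\otimes n}\cong M}h^0(L)^2,$$
the sum being extended over the $n^{2g}$ roots. We are going to prove the
following two results.

\begin{Theorem}\label{Theorem:MeanSquare}
We have
$$\Sigma\leq\frac{g+1}{2}\,n^{2g-2}.$$
Equality holds if and only if $n=2$, $M\cong K$ and $X$ is hyperelliptic.
If $g\geq 4$ and $X$ is not hyperelliptic, then
$\Sigma\leq\frac{g}{2}\,n^{2g-2}$.
\end{Theorem}

\begin{Theorem}\label{Theorem:Pencil}
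Let $f:X\rightarrow\PP^1$ be a map of degree $d$ satisfying one of the
following conditions:
\begin{enumerate}
\item $n$ does not divide $d$, and either $d$ is prime or the monodromy
group of $f$ is doubly transitive.
\item $f$ is simply branched and $d\geq 3$.
\end{enumerate}
Then
$$\Sigma\leq\frac{gd}{g+d-1}\,n^{2g-2}.$$
In particular, fewer than $d\,n^{2g-2}$ of the roots are effective.
\end{Theorem}
The proofs are completed in \S\ref{subsection:Completion}, after the
construction of the divisor on which both of them rest.

\subsubsection{Recollection of the hyperelliptic case}
\label{subsubsection:Hyperelliptic}
Suppose that $X$ is hyperelliptic. By \cite[Chap.\ IIIa, \S6]{MumfordTata}
the theta characteristics correspond to the vectors
$$\epsilon\in\{\pm 1\}^{2g+2},\;\;\;\;\prod_i\epsilon_i=(-1)^{g+1},$$
taken up to overall sign, and the characteristic corresponding to
$\epsilon$ has $\frac{1}{4}\left|\sum_i\epsilon_i\right|$ independent
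sections. Hence
$$\nu(X)=\frac{1}{2}\binom{2g+2}{g+1}=\binom{2g+1}{g}.$$
For $i\neq j$ the mean of $\epsilon_i\epsilon_j$ over these vectors is
zero. So the mean of $h^0(L)^2$ over the theta characteristics $L$ is
$(2g+2)/16$, which gives equality in Theorem~\ref{Theorem:MeanSquare}.

\subsubsection{Remark}
The same computation shows that some hypothesis on $f$ is needed in
Theorem~\ref{Theorem:Pencil}, since the conclusion fails for $d=n=2$. On
the other hand, the theorem applies to every hyperelliptic curve if
$n\geq 3$. For a smooth plane quartic and $n=2$ it gives
$\Sigma\leq 28.8$, so the value $28$ furnished by the bitangents is the
largest possible.

\subsection{The residual divisor $R$}

\subsubsection{Definition}
Put
$$S:=\{(p,q,L)\in X\times X\times\Pic^{g-1}(X)\mid
L^{\otimes n}\cong M(p-q)\},$$
and let
$$\pi:S\rightarrow X\times X,\;\;\;\;\phi:S\rightarrow\Pic^{g-1}(X)$$
be the projections. The map $\pi$ is an unramified Galois covering with
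group $J[n]\cong H_1(X,\ZZ/n\ZZ)$. The monodromy of a loop
$(\gamma_1,\gamma_2)$ is the class of $\gamma_1-\gamma_2$, and so $S$ is a
connected smooth surface. The inverse image of $\Delta$ is the disjoint
union of the curves
$$\Delta_L:=\{(q,q,L)\mid q\in X\},$$
where $L$ ranges over the roots of $M$. By Lemma~\ref{Lemma:NoCoset} some
root is ineffective. Hence $\phi(S)\not\subset\Theta$, and $\phi^*\Theta$
is an effective divisor on $S$. We define the {\em residual divisor} on
$X\times X$ by
$$R:=\pi_*\left(\phi^*\Theta-\sum_{L^{\otimes n}\cong M}
h^0(L)^2\,\Delta_L\right).$$

\begin{Proposition}\label{Proposition:Residual}
The following hold:
\begin{enumerate}
\item The divisor $R$ is effective.
\item If $q$ is a base point of $|L|$ for some effective root $L$, then
$(q,q)$ lies in the support of $R$.
\item We have $R\equiv n^{2g-2}\delta^*\theta-\Sigma\Delta$. Hence, for all
$\lambda$,
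$$R\cdot N_\lambda=2\left(g\lambda\,n^{2g-2}-(g+\lambda-1)\Sigma\right).$$
\end{enumerate}
\end{Proposition}
\proof 1. Let $L$ be a root and put $r:=h^0(L)$. Near a point of
$\Delta_L$ we use $(p,q)$ as coordinates on $S$. In these coordinates
$\phi(p,q)=L+\frac{1}{n}\int_q^p$, so a local equation for $\phi^*\Theta$
is
$$\vartheta_L\left(\frac{1}{n}\int_q^p\right).$$
By Proposition~\ref{Proposition:Order}, for each fixed $q$ this function
vanishes at $p=q$ to order at least $r^2$. It is therefore divisible by
$(t(p)-t(q))^{r^2}$, where $t$ is a local coordinate on $X$.

2. If $r>0$ and $q$ is a base point of $|L|$, then by the second assertion
of Proposition~\ref{Proposition:Order} the quotient still vanishes at
$(q,q)$.

3. The composite of $\phi$ with the $n$th power map is a translate of
$\delta\circ\pi$. Hence $n^2\phi^*\Theta\equiv\pi^*\delta^*\theta$. Since
$\pi$ has degree $n^{2g}$ and $\pi_*\Delta_L=\Delta$, this gives the class
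of $R$. The intersection number follows from (\ref{equation:Numbers}).
\qed

\begin{Proposition}\label{Proposition:NotComponent}
Let $\Gamma\neq\Delta$ be an irreducible curve in $X\times X$. Suppose that
$\Inv(\Gamma)$ is annihilated by a positive integer $e$ which is not
divisible by $n$. Then $\Gamma$ is not a component of $R$.
\end{Proposition}
\proof Let $G\subset J[n]$ be the monodromy group of the pull-back of the
covering $\pi$ to $\hat{\Gamma}$. It is the image of
$$\pi_{1*}-\pi_{2*}:H_1(\hat{\Gamma},\ZZ)\rightarrow H_1(X,\ZZ/n\ZZ).$$
So the characters of $H_1(X,\ZZ/n\ZZ)$ which are trivial on $G$ are exactly
the elements of $\Inv(\Gamma)$. By hypothesis all of them are trivial on
$eJ[n]$. Hence
$$G\supset eJ[n]=J[m],\;\;\;\;m:=n/\gcd(n,e)\geq 2.$$

Suppose that $\Gamma$ is a component of $R$. Then $\phi$ maps some
irreducible component $\tilde{\Gamma}$ of $\pi^{-1}(\Gamma)$ into $\Theta$.
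Now $\tilde{\Gamma}$ is the image of a connected component of the
pulled-back covering of $\hat{\Gamma}$, and so it is stable under $G$.
Since $\phi$ commutes with the action of $J[n]$, it follows that $\Theta$
contains an orbit of $J[m]$. This contradicts Lemma~\ref{Lemma:NoCoset}.
\qed

\subsection{Intersection with the test classes}
\label{subsection:Completion}

\subsubsection{Completion of the proof of Theorem~\ref{Theorem:Pencil}}
By Proposition~\ref{Proposition:Invariants} every component of $\Gamma_f$
satisfies the hypothesis of Proposition~\ref{Proposition:NotComponent},
with $e=d$ in the first case and $e=1$ in the second. So the effective
divisors $R$ and $\Gamma_f$ have no common component, and
$$R\cdot N_d=R\cdot\Gamma_f\geq 0.$$
By Proposition~\ref{Proposition:Residual} this is the asserted inequality.
\qed

\subsubsection{Completion of the proof of Theorem~\ref{Theorem:MeanSquare}}
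Since $R$ is effective, Lemma~\ref{Lemma:Sum} and
Proposition~\ref{Proposition:Residual} give
$$0\leq R\cdot N_{g+1}=2g\left((g+1)n^{2g-2}-2\Sigma\right).$$
This is the first inequality. The inequality for non-hyperelliptic curves
follows in the same way from Lemma~\ref{Lemma:Quadrics}, because
$$R\cdot N_{g-1}=2(g-1)\left(g\,n^{2g-2}-2\Sigma\right).$$
We saw in \S\ref{subsubsection:Hyperelliptic} that equality holds in the
first inequality in the case stated.

Suppose conversely that $\Sigma=\frac{g+1}{2}n^{2g-2}$. Then
$$R\cdot F=2g\,n^{2g-2}-2\Sigma=(g-1)n^{2g-2}>0,$$
so $R\neq 0$. Since $R\cdot N_{g+1}=0$, Lemma~\ref{Lemma:Sum} shows that
$X$ is hyperelliptic and that $R$ is supported on the graph of the
hyperelliptic involution. If $n\geq 3$, then Theorem~\ref{Theorem:Pencil}
applies with $d=2$. This is impossible, since
$$\frac{2g}{g+1}<\frac{g+1}{2}.$$
Therefore $n=2$.

Since $\Sigma>0$, there is an effective root $L$. Put $r:=h^0(L)$, and let
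$H$ be the bundle of degree two defining the hyperelliptic pencil. By the
description of special series on hyperelliptic curves
\cite[Chap.\ I]{ACGH} we have
$$L\cong H^{\otimes(r-1)}(B),$$
where $B$ is the base divisor of $|L|$. By
Proposition~\ref{Proposition:Residual}, each point $q$ of $B$ gives a point
$(q,q)$ of $R$, and so $q$ is fixed by the involution. Hence
$\OO_X(2B)\cong H^{\otimes\deg B}$, and
$$M\cong L^{\otimes 2}\cong H^{\otimes(g-1)}\cong K.$$
\qed

\subsection{Counting vanishing thetanulls}

\subsubsection{From squares to counts}
We now take $n=2$ and $M=K$. There are $2^{g-1}(2^g-1)$ odd theta
characteristics, and each contributes at least $1$ to $\Sigma$. There are
$2^{g-1}(2^g+1)-\nu(X)$ vanishing thetanulls, and each contributes at
least $4$. Hence, for any real number $c$,
\begin{equation}\label{equation:Count}
\Sigma\leq c\cdot 4^{g-1}\;\;\;\mbox{implies}\;\;\;
\nu(X)\geq(10-c)\,4^{g-2}+3\cdot 2^{g-3}.
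\end{equation}

\begin{Corollary}\label{Corollary:Proportion}
If $X$ admits a map of degree $d$ as in Theorem~\ref{Theorem:Pencil} with
$n=2$, then
$$\nu(X)>(10-d)\,4^{g-2}.$$
On every trigonal curve more than seven eighths of the even theta
characteristics are ineffective.
\end{Corollary}
\proof Apply (\ref{equation:Count}) with $c=gd/(g+d-1)<d$. For $d=3$ we
have $10-c=7+6/(g+2)$, and $6\cdot 4^{g-2}/(g+2)>2^{g-4}$. Hence
$$\nu(X)>7\cdot 4^{g-2}+7\cdot 2^{g-4}=\frac{7}{8}\cdot 2^{g-1}(2^g+1).$$
\qed

\begin{Theorem}\label{Theorem:Count}
Suppose that $X$ is not hyperelliptic and that one of the following
conditions holds:
\begin{enumerate}
\item $g\leq 8$.
\item $X$ admits a map to $\PP^1$ of degree $3$, $5$ or $7$.
\item $X$ admits a simply branched map to $\PP^1$ of degree $4$ or $6$.
\end{enumerate}
Then $\nu(X)>\binom{2g+1}{g}$. In other words, $X$ has fewer vanishing
thetanulls than a hyperelliptic curve of genus $g$.
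\end{Theorem}
\proof If $g=3$, there is no vanishing thetanull by Clifford's theorem, so
$\nu(X)=36>35$. If $4\leq g\leq 8$, we apply (\ref{equation:Count}) with
$c=g/2$, as Theorem~\ref{Theorem:MeanSquare} permits. The result is as
follows.
$$\begin{array}{c|ccccc}
g&4&5&6&7&8\\\hline
\mbox{lower bound for $\nu(X)$}&134&492&1816&6704&24672\\
\binom{2g+1}{g}&126&462&1716&6435&24310
\end{array}$$

Now let $g\geq 9$, and suppose that condition 2 or 3 holds. The number
$gd/(g+d-1)$ increases with $d$, so by Theorem~\ref{Theorem:Pencil} we may
take $c=7g/(g+6)$ in (\ref{equation:Count}). By the inequality between the
arithmetic and geometric means,
$$10-c=3+\frac{42}{g+6}\geq\sqrt{\frac{504}{g+6}}.$$
On the other hand, from $\binom{2m}{m}<4^m/\sqrt{\pi m}$ and
$1024/\pi<326$ we get
$$\binom{2g+1}{g}=\frac{1}{2}\binom{2g+2}{g+1}
<4^{g-2}\sqrt{\frac{326}{g+1}}.$$
It remains to note that
$$504(g+1)-326(g+6)=178g-1452$$
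is positive for $g\geq 9$.
\qed

\subsubsection{Recollection of the Prym construction}
\label{subsubsection:Prym}
For arbitrary curves we use a different argument, which combines two known
results. The first is the theorem of \cite{PSM}: on a principally polarized
abelian variety of dimension $h$, every theta divisor misses at least $3^h$
of the $2$-torsion points.

The second is from \cite{MumfordTheta} and \cite{MumfordPrym}. Let
$\eta\in J[2]$ be nonzero, and let $u:Y\rightarrow X$ be the corresponding
unramified double covering. Then
$$P^+:=\{A\in\Pic^{2g-2}(Y)\mid\Nm A\cong K,\;\;h^0(A)\mbox{ even}\}$$
is a torsor under the Prym variety $P$, which is principally polarized of
dimension $g-1$. The effective classes in $P^+$ form the support of a theta
divisor $\Xi$. Moreover, exactly half of the theta characteristics $L$ of
$X$ satisfy
$$h^0(L)\equiv h^0(L\otimes\eta)\bmod 2.$$

\begin{Theorem}\label{Theorem:Exponential}
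For every curve $X$ of genus $g\geq 2$ we have
$$\nu(X)\,(\nu(X)-1)\geq 2\cdot 3^{g-1}(4^g-1).$$
In particular $\nu(X)>\sqrt{2/3}\cdot 12^{g/2}$.
(For $g=2$ and $g=3$ the first inequality gives the sharp bounds $10$ and
$35$.)
\end{Theorem}
\proof Fix $\eta$ as in \S\ref{subsubsection:Prym}. For a theta
characteristic $L$ of $X$ we have
$$\Nm u^*L\cong K,\;\;\;\;h^0(u^*L)=h^0(L)+h^0(L\otimes\eta).$$
So $u^*L\in P^+$ for exactly $2^{2g-1}$ theta characteristics $L$. Since
the kernel of $u^*$ on $J$ is $\{0,\eta\}$, these give $2^{2g-2}$ points of
$P^+$. Any two of them differ by a point of $P[2]$, and so they form an
orbit of $P[2]$. At least $3^{g-1}$ points of this orbit lie outside $\Xi$.
Hence there are at least $2\cdot 3^{g-1}$ theta characteristics $L$ such
that $L$ and $L\otimes\eta$ are both ineffective.

Summing over the $4^g-1$ choices of $\eta$ we count each ordered pair of
distinct ineffective theta characteristics exactly once. This proves the
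first inequality. Since $\nu(X)\geq 3^g$ by \cite{PSM}, it follows that
$$\nu(X)^2\geq\nu(X)+\frac{2}{3}\left(12^g-3^g\right)>\frac{2}{3}\cdot 12^g.$$
\qed

\subsubsection{Remark}
Nef test classes of the form $N_\lambda$ cannot give the inequality
$\nu(X)\geq\binom{2g+1}{g}$ for all curves. Indeed
$N_\lambda^2=2((\lambda-1)^2-g)$, so $N_\lambda$ can be nef only if
$\lambda\geq\sqrt{g}+1$. The best constant obtainable in
(\ref{equation:Count}) from such a class is therefore $c=\sqrt{g}$, which
is of no use for $g\geq 100$. For curves of large genus and large gonality,
Theorem~\ref{Theorem:Exponential} is the best lower bound for $\nu(X)$ that
we can prove.

\end{document}
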